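# The unitary highest weight modules of $U_q[sl(M|N)]$ for every $q$ on the unit circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palev, Stoilova and Van der Jeugt studied the unitarity of the Fock modules of $U_q[sl(M|N)]$, whose highest weights are $(p,0,\dots,0)$ with $p$ a positive integer. We classify the unitary modules of arbitrary highest weight, for all $M,N$ and all $q\ne\pm1$ with $|q|=1$. Roots of unity, atypical weights and non-integral weights are included. For $M,N\geq1$ we show that these modules exhaust the irreducible unitary representations by bounded operators.

## 1. Results

### 1.1 Setting

Let $M\ge1$, $N\ge 0$ and $r=M+N-1\geq1$. Complex conjugation exchanges $q$ and $q^{-1}$, so we may write
$$q=e^{\mathrm i\pi/\ell},\quad \ell>1\text{ real},\qquad q^t=e^{\mathrm i\pi t/\ell},\qquad [t]=\frac{\sin(\pi t/\ell)}{\sin(\pi/\ell)}.$$
The function $[t]$ has period $2\ell$, is positive on $(0,\ell)$ and is negative on $(\ell,2\ell)$. We often use that a sequence with steps of size 1 cannot jump over either interval.

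Among the *nodes* $1,\dots,r$, node $M$ is odd (it exists if $N\geq1$) and the others are even. The nonzero entries of the Cartan matrix are $C_{kk}=2$ and $C_{k,k\pm1}=-1$ for even nodes $k$, and $C_{M,M\pm1}=\pm1$. Let $\tilde U$ be generated by $e_k,f_k$ and commuting invertible elements $K_k$, with
$$K_ke_sK_k^{-1}=q^{C_{ks}}e_s,\quad K_kf_sK_k^{-1}=q^{-C_{ks}}f_s,\quad [\![e_k,f_s]\!]=\delta_{ks}\frac{K_k-K_k^{-1}}{q-q^{-1}}.\tag{1}$$
The bracket is the anticommutator if $k=s=M$ and the commutator otherwise.

Let $U=U_q[sl(M|N)]$ be given by the Cartan–Weyl relations of [PSV, §II], with $M=n+1$, $N=m$ and Cartan generators $L_k=q^{H_k}$. It is a quotient of $\tilde U$, via $e_k=e_{k-1,k}$ and $f_k=e_{k,k-1}$.

A module is *unitary* if it has a positive definite Hermitian form with
$$e_k^\dagger=f_k,\qquad K_k^\dagger=K_k^{-1}.\tag{2}$$
This is the condition $(a_k^-)^\dagger=a_k^+$, $L_k^\dagger=L_k^{-1}$ on the Jacobson generators of [PSV]. One implication follows from their formulas for $[\![a_k^-,a_s^+]\!]$, and the other from writing $a_k^\pm$ as iterated $q$-commutators.

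Take a highest weight vector $v$, with $e_kv=0$ and $K_kv=q^{a_k}v$. By (2), the *labels* $a_k$ are real numbers modulo $2\ell$, and we take them in $[0,2\ell)$. We write $x=a_M$ for the odd label.

The Verma module of $\tilde U$ has a unique Hermitian form satisfying (2) and $\|v\|=1$. Its quotient by the radical is the simple module $L(a)$, which is a $U$-module (§2). Every unitary highest weight module is some $L(a)$. We call $a$ *unitary* if $L(a)$ is.

There is a *mirror symmetry*: reverse the order of the nodes and, if $N\ge1$, replace $K_M$ by $-K_M^{-1}$. It preserves (1) and (2). For $N\geq 1$ it exchanges $(M|N)$ with $(N|M)$ and $x$ with $\ell-x$.

### 1.2 Previous results

For $q=1$ the unitary highest weight modules are classified; see [GZ, GV] and the recent papers [GPRZ, Sch]. For real $q>0$, Gould and Scheunert [GS] classified the finite-dimensional ones. For $|q|=1$, the best results I know are the following.

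* [PSV, Theorem 6] states that the Fock module $W_p$, with $p\ge2$ an integer, is unitary exactly when $q$ is a phase and $p<\ell$.
* For $N=0$ and $q$ a root of unity, Steinacker [St, Theorem 3.2] proved that a dominant integral weight is unitary if its character stays classical along the arc from $1$ to $q$. This holds when $\sum a_k+r\le\lfloor\ell\rfloor+1$; see also [W2]. He asked whether there are other unitary modules.
* For $N=0$, generic $q$ and dominant integral weights, Venkateswaran [V] computed signatures and gave the criterion $\sum a_k+r-1<\ell$ for $r\ge2$. That criterion is exact when $a_1a_r\neq0$. It needs modifying otherwise: the vector representation, for example, is always unitary.

The analogous problem for Hecke algebras was solved in [Sto, BNS].

### 1.3 New results

For an integer $z\ge0$ put
$$\mathcal W_z=\{0,1,\dots,z\}\cup[z,\infty).$$
For a nonzero finite sequence $c$ with entries in $[0,\ell)$, let $i$ and $j$ be the positions of its first and last nonzero entries. Its *width* is
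$$w=\sum_k c_k+j-i.$$
Call $c$ *admissible* if all its entries except possibly the last are integers and $\ell-w\in\mathcal W_{i-1}$.

For $N\ge1$ the two *arms* of $a$ are
$$a^L=(a_1,\dots,a_{M-1},x),\qquad a^R=(a_r,\dots,a_{M+1},\ell-x).$$
The mirror symmetry exchanges them. For $N=0$ put $a^L=a$.

**Theorem 1.** *Let $r\ge2$ and $\ell>1$. Then $L(a)$ is unitary if and only if one of the following holds.*

* **(A)** *Every $a_k$ is $0$ or $\ell$.*
* **(B)** *$N=0$, $a$ is a nonzero sequence of integers in $[0,\ell)$, and either $\sum a_k=1$ or $\ell-w\in\mathcal W_{\min(i-1,\,r-j)}$.*
* **(C)** *$N\ge1$, and each arm is either admissible or equal to $(0,\dots,0,\ell)$.*
* **(D)** *Up to mirror symmetry, $a=(\ell-t,0)$ or $a=(\ell-1-t,t)$ with $0<t<1$, where either $(M|N)=(2|1)$ and $\ell\in\mathbb Z$, or $(M|N)=(3|0)$ and $\ell=2$.*

*All these modules are finite-dimensional.*

The case $r=1$ is elementary and is settled in §2.3.

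**Theorem 2.** *Let $M,N\ge1$. Every irreducible representation of $U$ by bounded operators on a Hilbert space satisfying (2) is a finite-dimensional highest weight module. Thus Theorem 1 and §2.3 list all of them.*

For $N=0$ we make no claim about modules without a highest weight.

**The Fock case.** Let $r\geq 2$ and $a=(p,0,\dots,0)$, with real $p\notin\{0,\ell\}$. By Theorem 1, $a$ is unitary exactly when $0<p<\ell$ and one of the following holds:

* $p$ is an integer;
* $M=1$ and $p>N-1$;
* $p>\ell-1$, with $(M|N)$ and $\ell$ as displayed in (D).

So even the Fock family contains continuous series absent from [PSV]. Also, their Theorem 6 needs $n\ge1$. For $(M|N)=(1|2)$, $p=4$ and $4/3<\ell<3/2$, the squared norms $1,[4],[4][3]$ in $W_4$ are all positive.

**Steinacker's question.** Theorem 1 answers it in type $A$. For example, the $sl(6)$ weight $(0,0,2,0,0)$ is unitary at $\ell=3$ but not for $3<\ell<4$, so it cannot be reached by continuity from $q=1$.

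**Other real forms.** Theorem 1 also covers every real form $e_k^\dagger=\pm f_k$. As observed in [St], changing the signs of $f_k$ and $K_k$ simply shifts $a_k$ by $\ell$.

## 2. Preliminaries

The module $L(a)$ is graded by the multidegree $\nu$ of words in the $f_k$. Different degrees are orthogonal, and $\dim L(a)_\nu$ is the rank of the Gram matrix of the words of degree $\nu$. Put $\operatorname{ch}L(a)=\sum_\nu\dim L(a)_\nu\,z_1^{\nu_1}\cdots z_r^{\nu_r}$.

A vector of degree $\nu$ has labels $a_k-\sum_sC_{ks}\nu_s$. We also describe labels by coordinates $\mu\in\mathbb R^{M+N}$. An even node $k$ has label $\mu_k-\mu_{k+1}$, and the odd node has label $\mu_M+\mu_{M+1}$. The operator $f_k$ subtracts $\alpha_k=\varepsilon_k-\varepsilon_{k+1}$ from $\mu$.

### 2.1 Quoted facts

**(F1)** [Z] Let $q$ be transcendental. Then $U$ has a highest weight module of every highest weight. Suppose that the even labels are nonnegative integers and $x\in\mathbb Z$. Then the simple module is a quotient of the Kac module, whose character is $\chi_0\prod_\beta(1+z^\beta)$. Here $\beta$ runs over the $MN$ odd positive roots, and $\chi_0$ is the Weyl character of $sl(M)\oplus sl(N)$ for the even labels.

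**(F2)** (See [St, Theorem 3.1 and the remark following it].) Let $N=0$, and let the labels be nonnegative integers with $\sum a_k+r<\ell$. Then $L(a)$ has the Weyl character. This is the fundamental alcove theorem; note that the order of $q^2$ is at least $\ell$.

**(F3)** [W1] Let $\lambda$ be a partition of $d$, with conjugate $\lambda'$, with $\kappa=\lambda_1$ columns, and with largest hook $h=\lambda_1+\lambda_1'-1$. Define a set $\mathcal T$ of standard tableaux of shape $\lambda$ in either of two situations.

* (a) If $h<\ell$, take all standard tableaux.
* (b) If $\ell\in\mathbb Z$ and $\kappa<\ell$, take those in which, for every $s$, the shape $\sigma$ occupied by $1,\dots,s$ satisfies $\sigma_1'-\sigma'_\kappa\le\ell-\kappa$.

Let $c_{\mathfrak t}(s)$ be the content (column minus row) of $s$ in $\mathfrak t$. Let $\mathfrak t^s$ be $\mathfrak t$ with $s$ and $s+1$ exchanged. On the space with orthonormal basis $v_{\mathfrak t}$, $\mathfrak t\in\mathcal T$, the operators
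$$T_sv_{\mathfrak t}=\frac{q^{\delta}}{[\delta]}v_{\mathfrak t}+\sqrt{1-[\delta]^{-2}}\;v_{\mathfrak t^s},\qquad\delta=c_{\mathfrak t}(s+1)-c_{\mathfrak t}(s),\tag{3}$$
are unitary. They satisfy the braid relations and $(T_s-q)(T_s+q^{-1})=0$. The second coefficient vanishes when $\mathfrak t^s\notin\mathcal T$. The element $J_s=T_{s-1}\cdots T_1T_1\cdots T_{s-1}$ acts on $v_{\mathfrak t}$ by $q^{2c_{\mathfrak t}(s)}$.

These are Wenzl's representations, transposed and rescaled. In (b) with $\ell\le3$ there is at most one tableau, and all $T_s$ are the same scalar.

A matrix coefficient between two words, of any defining relation of $U$, is a Laurent polynomial in $q$ and the $q^{a_k}$, divided by a power of $q-q^{-1}$. By (F1) it vanishes identically. So $L(a)$ is a $U$-module for every $q$. In particular $f_k$ and $f_s$ commute on it when $|k-s|\ge2$.

### 2.2 Two tools

Suppose that some operators on a unitary module satisfy (1) and (2) for a smaller diagram. Then a nonzero homogeneous vector killed by their raising operators has unitary labels for that diagram. We apply this to intervals of nodes and to the usual $q$-commutator root vectors.

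**Lemma 3 (merging).** *Let $k+1\le\min(M,r)$. Replace the nodes $k,k+1$ by one node with generators*
$$E=e_ke_{k+1}-q^{-1}e_{k+1}e_k,\quad F=E^\dagger=f_{k+1}f_k-qf_kf_{k+1},\quad K=K_kK_{k+1}.$$
*Then (1) and (2) hold for $(M-1|N)$. The new label is the sum of the two old ones.*

*Proof.* From (1), $[e_k,F]=-qf_{k+1}K_k$ and $[\![e_{k+1},F]\!]=f_kK_{k+1}^{-1}$. Hence
$$[\![E,F]\!]=[e_k,f_k]K_{k+1}^{-1}+[\![e_{k+1},f_{k+1}]\!]K_k=\frac{K-K^{-1}}{q-q^{-1}}.$$
The other relations are immediate. ∎

Use this lemma and its mirror image repeatedly. For each odd root $\beta=\varepsilon_k-\varepsilon_l$, $k\le M<l$, we obtain an operator $G_\beta$ of degree $\beta$ and a unitary operator $K_\beta$ commuting with it, such that
$$G_\beta^\dagger G_\beta+G_\beta G_\beta^\dagger=\frac{K_\beta-K_\beta^{-1}}{q-q^{-1}},\qquad K_\beta=q^{\mu_k+\mu_l}\text{ on weight }\mu.\tag{4}$$

The second tool is a form of the classical lowering operators of Nagel–Moshinsky and Zhelobenko.

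**Lemma 4.** *Let $i\le k\le\min(M,r)$. Let $u\in L(a)$ be homogeneous and killed by $e_i,\dots,e_k$, with labels $b_i,\dots,b_k$ at these nodes. Put $c_s=b_i+\dots+b_s+s-i$ and*
$$F_{i-1}=1,\qquad F_i=f_i,\qquad F_{s+1}=[c_s+1]f_{s+1}F_s-[c_s]F_sf_{s+1}\quad(s\geq i).$$
*Then $e_sF_ku=0$ for $i\le s<k$, and $e_kF_ku=[c_k]F_{k-1}u$. Moreover,*
$$\|F_ku\|^2=[c_k]\prod_{s=i}^{k-1}[c_s][c_s+1]\;\|u\|^2.$$

*Proof.* The case $k=i$ is clear. Note that $F_k$ does not depend on $b_k$. To pass from $k$ to $k+1$, apply the statement both to $u$ and to $f_{k+1}u$, whose $k$-th label is $b_k+1$. For $i\le s<k$, the operator $e_s$ kills both terms of $F_{k+1}u$. Next,
$$e_kF_{k+1}u=[c_k][c_k+1](f_{k+1}F_{k-1}-F_{k-1}f_{k+1})u=0,$$
$$e_{k+1}F_{k+1}u=\big([c_k+1][b_{k+1}+1]-[c_k][b_{k+1}]\big)F_ku=[c_{k+1}]F_ku.$$
In particular $F_{k+1}u$ is orthogonal to $F_kf_{k+1}u$. Hence $\|F_{k+1}u\|^2=[c_k+1][c_{k+1}]\|F_ku\|^2$. ∎

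### 2.3 Rank one

Since $\|f_kv\|^2=[a_k]$, unitary labels always lie in $[0,\ell]$. For $(1|1)$ this is also sufficient, because $f_1^2v=0$.

If $k$ is an even node, $e_ku=0$ and $u$ has $k$-th label $b$, then
$$\|f_k^nu\|^2=\prod_{s=1}^n[s][b+1-s]\;\|u\|^2.\tag{5}$$

For $(2|0)$, let $a_1\in[0,\ell]$, put $y=(a_1+1)/\ell$, and let $\theta_s$ be the fractional part of $s/\ell$. The $s$-th factor in (5) is positive iff $\theta_s\neq0$ and $y-1<\theta_s<y$. It is zero iff $\theta_s\in\{0,y-1,y\}$. Unitarity means that the first nonpositive factor, if there is one, is zero. The $\theta_s$ are dense when $\ell$ is irrational. So $a_1$ is unitary exactly in these cases:

* $y=1$;
* $1/\ell$ is rational with denominator $n$, and $|y-1|\le1/n$;
* $y=\theta_d$ for some $d\geq1$ with $\theta_s<\theta_d$ for all $1\le s<d$;
* $y=1+\theta_d$ for some $d\geq1$ with $\theta_s>\theta_d$ for all $1\le s<d$.

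## 3. Necessity in Theorem 1

Let $a$ be unitary. Call a node *active* if its label lies in $(0,\ell)$. If no node is active we are in case (A), so assume that some node is active.

**Lemma 5.** *If a path of consecutive nodes from $i$ to $k$ has $i$ as its only active node, then $f_k\cdots f_iv\ne0$. Inactive even labels are $0$. Each arm is either $(0,\dots,0,\ell)$ or a nonzero sequence in $[0,\ell)$.*

*Proof.* Induct along the path, and let $k'$ be the node preceding $k$. Applying $f_k$ multiplies the squared norm by $[a_k-C_{kk'}]=\pm1$, so this number equals $1$. Thus $a_k=0$ if $C_{kk'}=-1$, and $a_k=\ell$ if $C_{kk'}=1$.

In particular, $x=0$ excludes active nodes to the right of $M$, and $x=\ell$ excludes active nodes to its left. The assertions follow. ∎

**Lemma 6.** *If $i<j\le\min(M,r)$ are active nodes, then $a_i+\dots+a_j+j-i\le\ell$.*

*Proof.* Induct on $j-i$, for all diagrams at once. Use the notation of Lemma 4 with $u=v$.

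We first show that $c_{j-1}<\ell$. This is clear if $j=i+1$. Otherwise $0<a_{j-1}+a_j<\ell$, either because $a_{j-1}=0$ or by induction. Merge the nodes $j-1$ and $j$. Induction then gives $c_{j-1}+a_j\le\ell$, so $c_{j-1}<\ell$.

It follows that $D=\prod_{s=i}^{j-2}[c_s][c_s+1]>0$ and $F_{j-1}v\ne0$. The vector $F_{j-1}f_jv$ is nonzero, because $e_j$ sends it to $[a_j]F_{j-1}v$. By Lemma 4 applied to $f_jv$, its squared norm is $D[c_{j-1}+1][a_j]$. Hence $c_{j-1}+1<\ell$, and so $c_j<2\ell$.

Finally, $\|F_jv\|^2\ge0$ gives $[c_j]\ge0$. Therefore $c_j\le\ell$. ∎

**Lemma 7.** *Let $N\ge1$. Every arm other than $(0,\dots,0,\ell)$ satisfies $\ell-w\in\mathcal W_{i-1}$.*

*Proof.* By symmetry consider $a^L$. We have $w\le\ell$ by Lemma 6 (trivially if $i=j$). For $k\le j$ put $G_k=G_{\varepsilon_k-\varepsilon_{M+1}}$ and $v_k=G_kG_{k+1}\cdots G_jv$, and put $v_{j+1}=v$.

The vector $v_{k+1}$ involves no $f_k$, so $G_k^\dagger v_{k+1}=0$. By (4),
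$$\|v_k\|^2=[y_k]\,\|v_{k+1}\|^2,\qquad y_k=a_k+\dots+a_j+j-k.$$
Here $0<y_j<\dots<y_i=w$, and $y_k=w+i-k$ for $k\le i$. If $\ell-w\notin\mathcal W_{i-1}$, the sequence $y_j,y_{j-1},\dots,y_1$ enters $(\ell,\ell+1)$ without meeting $\ell$. This produces a negative squared norm. ∎

**Lemma 8.** *Let $N=0$ and $\ell\notin\mathbb Z$. Suppose that the labels are integers in $[0,\ell)$ with sum at least 2. Then $w+z<\ell$, where $z=\min(i-1,r-j)$.*

*Proof.* Lemma 6 gives $w<\ell$, which is the case $z=0$. Let $z\ge1$, and form $u=F_{j+1}v$ by Lemma 4, starting at node $i$. Its squared norm is a positive multiple of $[w+1]^2\ne0$. It is killed by every $e_s$ with $s\neq j+1$.

Its labels differ from $a$ by $+1$ at $i-1$, by $-1$ at $i$ and at $j+1$, and by $+1$ at $j+2$ if that node exists. If $j+1=r$, discard node $r$. Otherwise merge the nodes $j+1$ and $j+2$. The merged label is $0$, and the merged raising operator kills $u$ because $u$ involves no $f_{j+2}$.

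We obtain a unitary weight of rank $r-1$ with the same sum of labels. Its first and last nonzero labels are at $i-1$ and $j$; when $i=j$ this uses $a_i\ge2$. Its parameters are therefore $w+1$ and $z-1$, and induction finishes the proof. ∎

If all even labels are integers, Lemmas 5–8 give (B) or (C). The next lemma therefore completes the proof of necessity.

**Lemma 9.** *If $r\geq 2$ and an active even node $k$ has label $b\notin\mathbb Z$, then (D) holds.*

*Proof.* By mirror symmetry assume $k<M$. Every neighbour $k'$ of $k$ then has $C_{k'k}=-1$ and $a_{k'}\in[0,\ell)$.

*Step 1: $\ell$ is an integer.* The vector $f_k^nv$ is killed by $e_{k'}$ and has $k'$-th label $a_{k'}+n$. As long as it is nonzero we have $[a_{k'}+n]\ge0$, and hence $n\le\ell$. So there is a least $d$ with $f_k^dv=0$, and $2\le d\le\ell+1$.

By (5), $[d-1]\ne0$, so $d-1<\ell$. Again by (5), $[b],\dots,[b-d+2]$ are positive. Thus $b-d+1\in(-1,\ell)\setminus\{0\}$, so $[b-d+1]\ne0$. Therefore $[d]=0$, that is, $\ell=d$.

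For integer $\ell$, the first $\ell-1$ factors of (5) give the following.

> $(*)$ If a nonzero homogeneous vector $u$ is killed by $e_k$ and has a non-integer $k$-th label, then this label lies in $(\ell-2,\ell)$ modulo $2\ell$, and $f_k^{\ell-1}u\neq0$.

In particular $\ell-2<b<\ell$, and a label in $(\ell-3,\ell-2)$ is impossible for such a vector.

*Step 2: every neighbour $k'$ satisfies*
$$a_{k'}=\ell-1-b\ \text{ if } b<\ell-1,\qquad a_{k'}=0\ \text{ if }b>\ell-1.\tag{6}$$
Suppose $a_{k'}>0$. Lemma 6 gives $b+a_{k'}+1\le\ell$, so $b<\ell-1$. The vector $([b+1]f_{k'}f_k-[b]f_kf_{k'})v$ is killed by $e_k$ and has label $b-1$, so it vanishes by $(*)$. Its squared norm is $[b][b+1][b+a_{k'}+1]$, as in Lemma 4. Hence $b+a_{k'}+1=\ell$.

Suppose $a_{k'}=0$. Then $f_{k'}f_kv$ is nonzero, is killed by $e_k$ and has label $b-1$. Hence $b>\ell-1$. This proves (6).

*Step 3: $r=2$.* If $k'$ is odd, (6) is (D). If $k'$ is even, we must show that $\ell=2$.

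When $b<\ell-1$, apply $(*)$ at node $k'$, whose label lies in $(0,1)$. When $b>\ell-1$ and $\ell\geq3$, the vector $f_{k'}^2f_k^2v$ is nonzero by (5). It is killed by $e_k$, since $f_{k'}^2f_kv=0$. Its label $b-2$ contradicts $(*)$.

*Step 4: $k$ cannot have two neighbours.* Suppose it has. If $b<\ell-1$, both are active and $a_{k-1}+b+a_{k+1}+2>\ell$, contradicting Lemma 6.

If $b>\ell-1$, the nonzero vector $f_{k-1}f_kv$ is killed by $e_k$ and $e_{k+1}$. Its labels at these nodes are $(b-1,1)$, again contradicting Lemma 6.

*Step 5: $r\ge3$ is impossible.* By Step 4 we may assume $k=1$.

Suppose $b>\ell-1$, so that $a_2=0$. Node 3 is inactive, by Lemma 6 if node 2 is even and by Lemma 5 if node 2 is odd. So $f_3f_2f_1v\neq0$. This vector is killed by $e_1$ and $e_2$, and its labels there are $(b-1,0)$. This contradicts (6) for the first two nodes.

Suppose $b<\ell-1$, so that $0<a_2<1$. By Step 4, node 2 cannot be even. Thus $M=2$, $N\ge2$ and $0<x<1$. The last entry $\ell-x$ of $a^R$ exceeds $\ell-1$, so its other entries vanish by Lemma 6. Lemma 7 now gives $x\in\mathcal W_{N-1}$, which is false. ∎

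## 4. Sufficiency in Theorem 1

In case (A) the module is one-dimensional. The other cases need three constructions.

### 4.1 Integral weights

We use a Hilbert space version of the Schur functor. The idea comes from Jimbo's $q$-Schur–Weyl duality. We check the relations directly, so that roots of unity are covered.

Let $S$ be a finite-dimensional Hilbert space with unitary operators $T_1,\dots,T_{d-1}$ satisfying the Hecke relations of (F3). Put $T_s^{(k)}=T_s$ for $k\le M$ and $T_s^{(k)}=-T_s^{-1}$ for $k>M$. Both families satisfy the Hecke relations.

A composition $\mu$ of $d$ into $M+N$ nonnegative parts cuts $\{1,\dots,d\}$ into consecutive blocks. Define
$$S_\mu=\{u\in S:\ T^{(k)}_su=qu\text{ whenever }s,s+1\text{ lie in block }k\}.$$
Let $P_\mu$ be the orthogonal projection onto $S_\mu$. It is a product of commuting projections, one for each block. Assume:

**(H)** Either $\ell\in\mathbb Z$, or $S_\mu=0$ whenever some part of $\mu$ exceeds $\ell$.

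Let $\Lambda$ be the set of compositions with all parts less than $\ell$. Let $V=\bigoplus_{\mu\in\Lambda}S_\mu$ be the external orthogonal sum. On $S_\mu$, let the $K_k$ act with the labels of $\mu$, and put
$$e_k=\sqrt{[\mu_k+1][\mu_{k+1}]}\;P_{\mu+\alpha_k},\qquad f_k=\sqrt{[\mu_k][\mu_{k+1}+1]}\;P_{\mu-\alpha_k}.\tag{7}$$
An operator is zero if its target is not in $\Lambda$.

**Proposition 10.** *$V$ is a unitary $\tilde U$-module.*

*Proof.* Condition (2) and the first two relations in (1) are clear.

Let $k\ne s$. If $\mu+\alpha_k-\alpha_s\notin\Lambda$, both $e_kf_s$ and $f_se_k$ vanish on $S_\mu$. Otherwise both intermediate compositions lie in $\Lambda$, and the scalar factors of the two products agree. Up to these scalars, $e_k$ is the projection for the enlarged block $k$, and $f_s$ is the projection for the enlarged block $s+1$. If $s+1\ne k$, these blocks are disjoint and the projections commute. If $s+1=k$, both products are the projection for block $k$ enlarged at both ends. Thus $e_kf_s=f_se_k$.

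Now put $b=\mu_k$, $c=\mu_{k+1}$ and $p=\mu_1+\dots+\mu_k$. Suppose $c\ge1$, and let
$$X=\sum_{n=0}^{b}q^{n-b}\,T^{(k)}_{p-n+1}\cdots T^{(k)}_{p}.$$
This is the usual sum over minimal coset representatives for $\mathfrak S_{b+1}/\mathfrak S_b$, so $XS_\mu\subset S_{\mu+\alpha_k}$. Since the $T_s$ are unitary, $P_{\mu+\alpha_k}X=[b+1]P_{\mu+\alpha_k}$. Hence $X=[b+1]P_{\mu+\alpha_k}$ on $S_\mu$.

Applying $P_\mu$, which absorbs each factor other than $T_p^{(k)}$ as the scalar $q$, we get
$$[b+1]P_\mu P_{\mu+\alpha_k}=q^{-b}+[b]P_\mu T_p^{(k)}\quad\text{on }S_\mu.$$
If $\mu+\alpha_k\notin\Lambda$, the left side vanishes, because $[b+1]=0$ or by (H). This identity and its left-right reflection give, on $S_\mu$,
$$f_ke_k=[c]q^{-b}+[b][c]P_\mu T_p^{(k)},\qquad e_kf_k=[b]q^{-c}+[b][c]P_\mu T_p^{(k+1)}.\tag{8}$$
These formulas also hold when $bc=0$, with the last terms omitted.

For an even node, $e_kf_k-f_ke_k=[b]q^{-c}-[c]q^{-b}=[b-c]$. For the odd node, $T_p-T_p^{-1}=q-q^{-1}$ gives $e_kf_k+f_ke_k=[c]q^{-b}+[b]q^c=[b+c]$. ∎

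**Proposition 11.** *Let $\lambda\neq\emptyset$ be a partition with $\lambda_{M+1}\le N$. Let $\kappa$ and $h$ be as in (F3), and put $g=\min(M,\lambda'_\kappa)$ and*
$$\mu=\big(\lambda_1,\dots,\lambda_M,(\lambda_1'-M)_+,\dots,(\lambda_N'-M)_+\big).$$
*The simple module of highest weight $\mu$ is unitary and finite-dimensional in each of these cases:*

* *(a) $h<\ell$;*
* *(b) $\ell\in\mathbb Z$, $\kappa<\ell$ and $\kappa+\lambda'_1-g\le\ell$;*
* *(c) $N=0$ and $\lambda$ is a single column.*

*Proof.* In (a) and (b), take $S$ from (F3). In (c), take $S=\mathbb C$ with $T_s=-q^{-1}$, which is again (3).

We check (H). In (b) there is nothing to prove. In (c), $q\ne-q^{-1}$ unless $\ell=2$, so for $\ell\notin\mathbb Z$ a block of size at least 2 forces $S_\mu=0$.

In (a), conjugation by powers of $T_1\cdots T_{d-1}$ moves any block to the initial positions. Suppose a block $k\le M$ of size greater than $\lambda_1$ admits a nonzero vector. Then $J_{\lambda_1+1}$ has the eigenvalue $q^{2\lambda_1}$. So $\lambda_1-c\in\ell\mathbb Z$ for some content $c$ of $\lambda$, contradicting $1\le\lambda_1-c\le h<\ell$. Likewise blocks $k>M$ have size at most $\lambda'_1$. This proves (H).

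In all three cases $\mu\in\Lambda$. Let $\mathfrak t$ be the tableau that fills the first $M$ rows row by row, and then the rest column by column. In (b) it belongs to $\mathcal T$: the difference $\sigma_1'-\sigma_\kappa'$ is at most 1 while the first $g$ rows are being filled, and at most $\lambda_1'-g$ afterwards. By (3), $v_{\mathfrak t}\in S_\mu$.

Use the notation of (8). If $c=0$, then $e_kv_{\mathfrak t}=0$. If $c\ge1$, then $b\geq1$, and $c_{\mathfrak t}(p+1)-c_{\mathfrak t}(p)$ equals $-b$ for $k\le M$ and $b$ for $k>M$. In both cases the diagonal entry of $T_p^{(k)}$ at $v_{\mathfrak t}$ is $-q^{-b}/[b]$. By (8), $\|e_kv_{\mathfrak t}\|^2=0$. So $v_{\mathfrak t}$ is a highest weight vector in $V$. ∎

We now apply Proposition 11. Case (B) with $\sum a_k=1$ is (c). In the rest of (B), mirror symmetry lets us assume $i-1\le r-j$, so that $a^L$ is admissible. We treat this together with case (C) when $x$ is an integer less than $\ell$.

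Let $i,j,w$ refer to $a^L$. Choose coordinates $\mu$ for $a$ with $\mu_{M+N}=0$. For $N\geq1$ put
$$A=a_1+\dots+a_{M-1},\qquad B=a_{M+1}+\dots+a_r.$$

* If $N=0$ or $x=0$, then $\mu$ is a partition $\lambda$ followed by zeros, with $\kappa=\sum a_k$, $\lambda_1'=j$ and $g=i$.
* If $x>0$, then $a^R$ is admissible. Let $n$ be the largest $s\geq1$ with $a_{M+s}\ne0$, or $0$ if there is none. The width of $a^R$ is $B+\ell-x+n\le\ell$. Hence $\mu_M=x-B\ge\max(n,1)$. So $\mu$ comes from a partition as in Proposition 11, with $\kappa=A+x-B$, $\lambda_1'=M+B$ and $g=i$.

In both cases
$$\kappa+\lambda_1'-g=w,\qquad h=w+i-1.$$
Also $\kappa$ is at most the sum of the entries of $a^L$, which is less than $\ell$. If $\ell\in\mathbb Z$, then (b) applies. If $\ell\notin\mathbb Z$, admissibility gives $\ell-w>i-1$, and (a) applies.

Mirror symmetry handles (C) when $\ell-x$ is an integer less than $\ell$.

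### 4.2 The continuous series

It remains to treat (C) when neither $x$ nor $\ell-x$ is an integer. Admissibility of both arms then says that $(\ell,x)$ lies in the convex set
$$\Omega=\{(\ell,x):\ \ell>1,\ \ B+N-1<x<\ell-A-M+1\}.$$
Fix the even labels. We show that
$$\operatorname{ch}L(a)=\chi_0\prod_\beta(1+z^\beta)\quad\text{at every point of }\Omega,\tag{9}$$
including the roots of unity.

By (F1), every Gram minor of size larger than the corresponding coefficient on the right of (9) vanishes for transcendental $q$ and integer $x$. Up to a power of $q-q^{-1}$, it is a Laurent polynomial in $q$ and $q^x$, so it vanishes identically. Thus "$\le$" holds in (9) coefficientwise. In particular $L(a)$ is finite-dimensional.

Fix an odd root $\beta=\varepsilon_k-\varepsilon_l$. On the weights of $\chi_0$, the number $\mu_k+\mu_l$ lies in $[x-B,x+A]$. Subtracting distinct odd positive roots lowers it by at most $N-1$ and raises it by at most $M-1$. Hence $0<\mu_k+\mu_l<\ell$ on every weight of $L(a)$.

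Consider a graded composition factor of $L(a)$ for the operators in (4). It is a simple highest weight module of type $(1|1)$ with $[\mu_k+\mu_l]\ne0$, so it has dimension two. Therefore $1+z^\beta$ divides the polynomial $\operatorname{ch}L(a)$.

These $MN$ factors are distinct irreducible polynomials, each of degree one in $z_M$. The $z_M$-degree of $\operatorname{ch}L(a)$ is at most $MN$. So $\operatorname{ch}L(a)=\chi\prod_\beta(1+z^\beta)$ with $\chi$ independent of $z_M$. Setting $z_M=0$ identifies $\chi$ with the character of the simple module for the even nodes. Since $A+M-1<\ell$ and $B+N-1<\ell$, (F2) gives $\chi=\chi_0$. This proves (9).

We finish with a continuity argument, as in [St, W2]. Each Gram matrix is continuous and of constant rank on $\Omega$, so it has constant signature there. At $x=B+N$ and large $\ell$ it is positive semidefinite by §4.1. Hence it is positive semidefinite throughout $\Omega$.

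### 4.3 The exceptional series

In case (D), take an orthonormal basis $|\mu\rangle$ with $\mu_3\in\{0,1\}$, indexed as follows:

* for $a=(\ell-t,0)$, take $\mu_2\in\{0,\dots,\ell-1\}$ and $\mu_1+\mu_2+\mu_3=\ell-t$;
* for $a=(\ell-1-t,t)$, take $\mu_1\in\{0,\dots,\ell-1\}$ and $\mu_1+\mu_2+\mu_3=\ell-1+t$.

Put $e_k|\mu\rangle=\sqrt{[\mu_k+1][\mu_{k+1}]}\,|\mu+\alpha_k\rangle$ if the target is a basis vector, and $0$ otherwise. In the first case both arguments under the root lie in $(0,\ell)$. Put $f_k=e_k^\dagger$, and let the $K_k$ act with the labels of $\mu$.

Because $[0]=[\ell]=0$, there are no boundary corrections, and
$$[e_1,f_1]=[\mu_1][\mu_2+1]-[\mu_1+1][\mu_2]=[\mu_1-\mu_2],\qquad e_2f_2+f_2e_2=[\mu_2+\mu_3].$$
For $\ell=2$ we also have $[e_2,f_2]=[\mu_2-\mu_3]$, since $-[\mu_2+1]=[\mu_2-1]$.

Both $e_1f_2$ and $f_2e_1$ have coefficient $\sqrt{[\mu_1+1][\mu_2][\mu_2-1]}$ when their target exists, and both vanish otherwise. Taking adjoints gives $e_2f_1=f_1e_2$.

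So (1) and (2) hold. The vectors $|\ell-t,0,0\rangle$ and $|\ell-1,t,0\rangle$ are highest weight vectors with the required labels. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Let $\mathcal H$ be the Hilbert space. The operator identity in (4) holds on $\mathcal H$, and its left side is nonnegative. So every $K_\beta$ has spectrum in the closed upper half of the unit circle.

Let $Y$ be an even positive Cartan–Weyl root vector. Since $M,N\geq1$, there is an odd root $\beta$ with $K_\beta Y=q^{\pm1}YK_\beta$. Thus $Y$ rotates the spectral subspaces of $K_\beta$ through the angle $\pm\pi/\ell$. As $\ell>1$, each point of the closed upper half circle leaves it within $\lfloor\ell\rfloor+1$ such rotations. Hence $Y^{\lfloor\ell\rfloor+1}=0$. The odd root vectors square to zero by the relations of $U$.

Every word in the $e_k$ is a linear combination of ordered monomials of the same degree in the positive root vectors $e_{ij}$. Indeed, the relations of [PSV] reorder two adjacent factors up to a nonzero scalar and correction terms. Each correction term strictly increases the sum of $(j-i)^2$ over the factors, and this sum is bounded in a fixed degree.

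It follows that all sufficiently long words in the $e_k$ act as zero. Therefore $\mathcal H_0=\bigcap_k\ker e_k$ is a nonzero closed subspace, invariant under the $K_k^{\pm1}$.

By (1) and (2), orthogonal subspaces of $\mathcal H_0$ invariant under the $K_k^{\pm1}$ generate orthogonal submodules. Irreducibility and the spectral theorem for the commuting unitaries $K_k$ then give $\dim\mathcal H_0=1$.

So $\mathcal H$ contains a dense unitary highest weight module. That module is finite-dimensional by Theorem 1, or by §2.3 if $r=1$, and hence equals $\mathcal H$. ∎
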